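\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathbf h}
\newcommand{\CT}{\mathcal T}
\newcommand{\Sinf}{\mathfrak S_\infty}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tilings of amenable groups with a single shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Downarowicz, Huczek and Zhang showed that every infinite countable amenable group $G$ has a congruent sequence of zero-entropy tilings, each using finitely many almost invariant shapes. We prove that such a sequence can always be obtained as the trace on $G$ of a congruent sequence of zero-entropy tilings of $G\times\Sinf$, each using \emph{one} almost invariant shape. Here $\Sinf$ is the group of finitary permutations of $\N$. In particular, every countable amenable group is a direct factor of a congruently monotileable one. We also show that one shape suffices in $G$ itself when $G$ is highly transitive, or virtually solvable, or the lamplighter group over an arbitrary infinite amenable group. The first class contains infinite finitely generated simple groups.
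\end{abstract}

\section{Introduction}

This paper is about the number of shapes needed to tile a countable amenable group by almost invariant sets. Finitely many are known to suffice, and B.~Weiss \cite{We} asked whether one is always enough. We give a method of merging many shapes into one. It works for every amenable group after multiplication by a fixed locally finite group, and for several new classes of groups as they stand.

The subject begins with the quasitilings of D.~Ornstein and B.~Weiss \cite{OW}. T.~Downarowicz, D.~Huczek and G.~Zhang \cite[Theorem 5.2]{DHZ} made them exact: every infinite countable amenable group has a sequence of tilings with finitely many, arbitrarily invariant shapes, such that each tiling refines the next (\emph{congruence}) and has topological entropy zero. Such tilings were later found inside free measure-preserving actions \cite{CJ} and inside free zero-dimensional actions of groups of subexponential growth \cite{DZ}. E.~Glasner and C.~Liu \cite{GL} have recently removed the growth assumption. None of these results bounds the number of shapes.

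A group with a F\o lner sequence each of whose terms tiles it is called \emph{monotileable}. It is \emph{congruently monotileable} if, in addition, each term tiles the next. Weiss \cite{We} proved that residually finite amenable groups and solvable groups are monotileable, and that this property is preserved by extensions. Congruent monotileability is known for residually finite amenable groups \cite{CP}, virtually nilpotent groups \cite{CC}, and locally finite groups and certain extensions \cite{DFGS}. The closest work to ours is that of P.~Cecchi Bernales, E.~Molina and C.~Rivas \cite{CMR}. They show that the property is preserved by extensions with locally finite kernel, and by wreath products of two groups which both have it. These results start from finite quotients or finite subgroups and proceed along normal subgroups. They do not apply to infinite finitely generated simple groups, and they require the quotient in an extension to be monotileable already.

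\smallskip
Our main result, Theorem \ref{main}, strengthens the theorem of \cite{DHZ} for every infinite countable amenable group $G$. We construct a congruent sequence of zero-entropy tilings of $G\times\Sinf$, each with a single, arbitrarily invariant shape. The traces of these tilings on every coset of $G$ have all the properties obtained in \cite[Theorem 5.2]{DHZ}. Thus the many shapes can be taken to be the sections of one. It follows that Weiss's question is equivalent to a cancellation problem: does monotileability pass from $G\times\Sinf$ to $G$? On the way we find a finite list of F\o lner tilings of $G$ in which all translates of any given shape are used equally often (Corollary \ref{balanced}).

The merging rests on a simple observation. Suppose that a group acts on a space which is partitioned into towers with F\o lner shapes, and that the base of each tower is a disjoint union of translates of one set $D$. Then the whole space is one tower over $D$, and its shape is a disjoint union of translates of the old shapes. So we need actions in which clopen sets have ``common divisors''. For $G\times\Sinf$ we build such an action from proper colorings of $G$, with $\Sinf$ renaming the colors. The key point is that a local rule can be run on a window much smaller than the number of colors, which we deduce from the color reduction of R.~Cole and U.~Vishkin \cite{CV}. For a different purpose, R.~Greenfeld and T.~Tao \cite{GT} have used a finite nonabelian factor to encode tiling problems in $\Z^2$ by one tile.

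In the last section we dispense with the extra factor in several cases. We prove congruent monotileability of all highly transitive amenable groups, of $(\Z/2\Z)\wr G$ for every infinite amenable $G$, and of all virtually solvable groups. We also prove monotileability of all micro-supported amenable groups. The first result covers the simple groups of K.~Juschenko and N.~Monod \cite{JM}. To our knowledge, no infinite finitely generated simple amenable group was previously known to be monotileable.

\smallskip
We have not been able to remove the factor $\Sinf$ in general, so Weiss's question remains open.

\section{Preliminaries}

\subsection{Basic notions}
Unless stated otherwise, $G$ is an infinite countable amenable group with unity $e$. We write $[q]=\{1,\dots,q\}$ and $\log=\log_2$. For finite $K,S\subset G$ with $e\in K$ put
\[
\partial_KS=KS\setminus S,
\]
and call $S$ \emph{$(K,\eps)$-invariant} if $|\partial_KS|<\eps|S|$. We always assume that $e\in K$, which costs no generality. Right translates and finite disjoint unions of $(K,\eps)$-invariant sets are $(K,\eps)$-invariant. If $S$ is $(K,\eps)$-invariant, then $Ks\subset S$ for all but at most $\eps|K||S|$ elements $s\in S$.

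A product $AB$ is \emph{exact} if the map $(a,b)\mapsto ab$ is injective on $A\times B$. We use this term also when $B$ is a subset of a space on which $G$ acts. Thus $G=TC$ is exact when the sets $Tc$, $c\in C$, partition $G$.

The following way of rounding a set to a union of tiles is taken from \cite[Lemma 5.1]{DHZ}. It works in any group.

\begin{lem}\label{round}
Let $G=TC$ be exact. Let $K$ and $U\supset T$ be finite sets containing $e$, and put $K'=U^{-1}KU$. For a finite set $S$ define its \emph{rounding} $S^*=T(S\cap C)$. Then
\[
\partial_KS^*\cup(S\sd S^*)\subset U\,\partial_{K'}S.
\]
\end{lem}

\begin{proof}
Let $g\in KUS\setminus S^*$, and write $g=tc$ with $t\in T$ and $c\in C$. Then $c\notin S$, while $c=t^{-1}g\in K'S$. Hence $g\in U\partial_{K'}S$. This takes care of $\partial_KS^*$ and $S\setminus S^*$. Finally, $S^*\setminus S\subset US\setminus S\subset\partial_{K'}S$.
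\end{proof}

\subsection{Castles}
A \emph{system} is an action of $G$ by homeomorphisms on a nonempty compact metrizable zero-dimensional space $X$. It is \emph{free} if no $g\ne e$ has a fixed point. An invariant probability measure is \emph{essentially free} if the set of fixed points of each $g\neq e$ is null.

\begin{defn}
A \emph{castle} is a finite family of pairs $(S_i,B_i)$, with nonempty finite \emph{shapes} $S_i\subset G$ and nonempty clopen \emph{bases} $B_i\subset X$, such that the \emph{levels} $sB_i$, $s\in S_i$, partition $X$. Given an invariant probability measure $\mu$, the \emph{$K$-defect} of the castle is
\[
b_K=\sum_i\mu(B_i)\,|\partial_KS_i|.
\]
\end{defn}

Subdividing the bases changes neither the shapes nor the defect. In this way any castle can be \emph{adapted} to a given clopen set $D$, meaning that each level is contained in $D$ or disjoint from $D$.

Glasner and Liu \cite{GL}, building on \cite{KS}, proved that all free systems are almost finite. By \cite[Theorem 10.2]{K} this says the following.

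\begin{thm}\label{GL}
For every finite $K\subset G$ and $\eps>0$, every free system has a castle all of whose shapes are $(K,\eps)$-invariant.
\end{thm}

\subsection{Codes and entropy}
For a finite set $I$, the group acts on $I^G$ by $(gy)(f)=y(fg)$. A \emph{code} is a continuous equivariant map $\rho$ from one subshift into another, not necessarily onto. It has a \emph{horizon}: a finite set $R\ni e$ such that $\rho(y)(g)$ depends only on $(gy)|_R$. If $\rho$ and $\rho'$ have horizons $R$ and $R'$, then $\rho'\circ\rho$ has horizon $RR'$.

Topological entropy is denoted by $\h$. The entropy of a point of $I^G$ is that of its orbit closure. We use the following standard facts (see \cite{MO,DFR}). Entropy does not increase under factor maps, and invariant measures lift through them. The entropy of a subshift is the supremum of the entropies $h_\nu$ of its invariant measures. For every nonempty finite $F$ we have $h_\nu\le H_\nu(F)/|F|$, where $H_\nu(F)$ is the Shannon entropy of the distribution of $y|_F$. We also need \cite[Theorem 6.1]{DHZ}:

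\begin{thm}\label{free}
There exists a free system of topological entropy zero.
\end{thm}

\section{Monotilings and common divisors}

As in \cite{DHZ}, a \emph{tiling} is a partition of $G$ into tiles $Sc$, each with a specified center $c$ and a shape $S\ni e$ taken from a finite family of finite sets. Its entropy is that of the symbolic element which shows $S$ at the centers of tiles of shape $S$, and $0$ elsewhere. A sequence of tilings is \emph{congruent} if each one refines the next. A \emph{monotiling} is a tiling with one shape. Every exact product $G=TC$ with $T$ finite gives a monotiling: replace $T,C$ by $Tt^{-1},tC$ for some $t\in T$. Its entropy equals that of the indicator function of $C$.

\begin{lem}\label{zero}
Suppose that the products $G=T_kC_k$, $T_{k+1}=T_kJ_k$ and $C_k=J_kC_{k+1}$ are exact, that the sets $T_k$ are finite, and that $|T_k|\to\infty$. Then the monotilings $\CT_k=\{T_kc:c\in C_k\}$ form a congruent sequence, each is a factor of the next, and all have entropy zero.
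\end{lem}

\begin{proof}
The first two assertions are immediate, and they give $\h(\CT_k)\le\h(\CT_l)$ for $l\ge k$. If $F$ is sufficiently invariant, then for all $g$,
\[
|C_l\cap Fg|\le |T_lF|/|T_l|\le 2|F|/|T_l|.
\]
So, once $|T_l|\ge4$, the entropy of $\CT_l$ is at most the binary entropy of $2/|T_l|$. This tends to zero.
\end{proof}

\begin{defn}
A countable group is \emph{congruently monotileable} if it has a F\o lner sequence in which every term is a disjoint union of right translates of the preceding term.
\end{defn}

This agrees with the definition in \cite{CC}, as observed in \cite{DFGS}. We include the argument, which shows that these are the groups for which the theorem of \cite{DHZ} holds with one shape.

\begin{lem}\label{oneshape}
Let $G$ be congruently monotileable, and fix finite sets $K_k\subset G$ and numbers $\eps_k>0$. There is a congruent sequence of zero-entropy monotilings $\CT_k$ of $G$ with $(K_k,\eps_k)$-invariant shapes.
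\end{lem}

\begin{proof}
We may pass to a subsequence of the given F\o lner sequence and translate its terms on the right. Start with a $(K_1,\eps_1)$-invariant $T_1\ni e$. Given $T_k\ni e$ and a finite set $V$, take a later term $T=T_kJ$ which is $(K_{k+1},\eps_{k+1})$-invariant and has fewer than $|T|/|T_k|$ elements $g$ with $Vg\not\subset T$. As $J\subset T$ and $|J|=|T|/|T_k|$, some $c\in J$ satisfies $Vc\subset T$. Put $T_{k+1}=Tc^{-1}\supset V$ and $J_k=Jc^{-1}\ni e$. In this way we make the sets $T_k$ increase to $G$. Now Lemma \ref{zero} applies to the increasing unions $C_k=\bigcup_{m\ge k}J_kJ_{k+1}\cdots J_m$.
\end{proof}

\begin{defn}
In a system $X$, a nonempty clopen set $D$ \emph{divides} a clopen set $B$ if $B=AD$ is exact for some finite $A\subset G$. The system \emph{has common divisors} if for every finite family of clopen sets some $D$ divides them all.
\end{defn}

If $X=TD$ is exact and $x\in X$, then $G=TC_x$ is exact, where $C_x=\{g:gx\in D\}$. The model example of a system with common divisors is a profinite completion, and the next lemma abstracts the mechanism behind the residually finite case \cite{We,CP}.

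\begin{lem}\label{merge}
Let $X=TD$ be exact, with $T$ finite and $D$ clopen. Let $(S_i,B_i)$ be a castle adapted to $D$, and let $D'$ divide all its bases. Then there are finite sets $J$ and $T'$ such that the products
\[
D=JD',\qquad T'=TJ,\qquad X=T'D'
\]
are exact. The set $T'$ is a disjoint union of right translates of sets $S_i^*$, where $S_i^*$ is the rounding of $S_i$ with respect to some tiling of $G$ by $T$. Moreover, for $K,U,K'$ as in Lemma \ref{round} and any invariant probability measure $\mu$,
\[
|\partial_KT'|\le |U|\,b_{K'}\,|T'|.
\]
\end{lem}

\begin{proof}
Let $J_i=\{s\in S_i:sB_i\subset D\}$. For $x\in B_i$ we have $J_i=S_i\cap C_x$, so $S_i^*=TJ_i$ is a rounding of $S_i$. Write $B_i=A_iD'$ as an exact product. The sets $saD'$, with $s\in J_i$, $a\in A_i$ and $i$ arbitrary, partition $D$. Hence the sets $tsaD'$, $t\in T$, partition $X$, and in particular the elements $tsa$ are distinct. Thus
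\[
J=\bigcup_iJ_iA_i\quad\text{and}\quad T'=TJ=\bigsqcup_i\bigsqcup_{a\in A_i}S_i^*a
\]
are as required. Since $\mu(D')=1/|T'|$, we have $|A_i|=\mu(B_i)|T'|$. By Lemma \ref{round},
\[
|\partial_KT'|\le\sum_i|A_i|\,|\partial_KS_i^*|\le|U||T'|\sum_i\mu(B_i)\,|\partial_{K'}S_i|.\qedhere
\]
\end{proof}

Castles with small defect are easy to produce, even in systems which are not free. We use the random ordering method of \cite{CKR}.

\begin{lem}\label{castle}
Let $\mu$ be an invariant probability measure of a system $X$, and let $\sigma$ be a continuous map from $X$ to a finite set $I$. Let $K\ni e$ and $F\neq\emptyset$ be finite subsets of $G$. Let $\delta$ be the measure of the set of $x$ for which $g\mapsto\sigma(gx)$ is not injective on $F^{-1}K$. Then there is a castle with
\[
b_K\le\sum_{k\in K}\Bigl(\delta+\frac{|kF\sd F|}{|F|}\Bigr)
\]
whose bases are unions of fibers of the map $x\mapsto(\sigma(gx))_{g\in F^{-1}F}$. If $\mu$ is essentially free, there are castles with arbitrarily small $K$-defect.
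\end{lem}

\begin{proof}
Order $F$ and $I$ linearly. Let $\varphi(x)$ be the first $f\in F$ at which $\sigma(f^{-1}x)$ is minimal. Put
\[
S(z)=\{f\in F:\varphi(fz)=f\},\qquad B_S=\{z:S(z)=S\}.
\]
The set $S(z)$ depends only on $(\sigma(gz))_{g\in F^{-1}F}$. A point $x$ belongs to $sB_S$ with $s\in S$ if and only if $s=\varphi(x)$ and $S=S(s^{-1}x)$. So the pairs $(S,B_S)$ with both entries nonempty form a castle. For such $x,s,S$ we have $ks\in S$ if and only if $\varphi(kx)=k\varphi(x)$. Therefore
\[
b_K\le\sum_{k\in K}\sum_S\mu(B_S)|kS\setminus S|=\sum_{k\in K}\mu\{x:\varphi(kx)\ne k\varphi(x)\}.
\]
Suppose that $g\mapsto\sigma(gx)$ is injective on $F^{-1}K$. Its minima over $F^{-1}$ and $F^{-1}k$ are attained at $\varphi(x)^{-1}$ and $\varphi(kx)^{-1}k$, respectively. Hence $\varphi(kx)=k\varphi(x)$ unless the minimum over $F^{-1}\cup F^{-1}k$ is attained in $F^{-1}\sd F^{-1}k$. For a uniformly random order on $I$, the latter event has probability at most $|kF\sd F|/|F|$. The asserted bound thus holds on average, and hence for some order.

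If $\mu$ is essentially free, first choose $F$ very invariant. Then let $\sigma$ run through a refining sequence of clopen partitions which separates points. For $g\ne g'$ the sets $\{x:\sigma(gx)=\sigma(g'x)\}$ decrease to a null set, so $\delta\to0$.
\end{proof}

\begin{thm}\label{criterion}
If $G$ has a system with common divisors and an essentially free invariant probability measure, then $G$ is congruently monotileable.
\end{thm}

\begin{proof}
Let finite sets $K_k$ increase to $G$. Start with $T_0=\{e\}$ and $D_0=X$. Given an exact product $X=T_{k-1}D_{k-1}$, put $U=T_{k-1}\cup\{e\}$ and $K'=U^{-1}K_kU$. Take a castle with $b_{K'}<1/(k|U|)$, adapt it to $D_{k-1}$, and let $D_k$ divide its bases. Lemma \ref{merge} gives an exact product $X=T_kD_k$, where $T_k$ is $(K_k,1/k)$-invariant and is a disjoint union of right translates of $T_{k-1}$.
\end{proof}

\section{The construction of an action with common divisors}

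We now build a free system with common divisors for $G\times\Sinf$. There are three steps. First we find codes with very small horizons on spaces of colorings of $G$. Next we arrange that their images have small entropy. Finally we link infinitely many such codes, inserting a renaming of the colors after each.

For a finite set $E\ni e$ and a finite set $I$ let
\[
Y(E,I)=\{y\in I^G: y\text{ is injective on }Eg\text{ for every }g\in G\},\qquad Y(E)=Y(E,[|E|^2]).
\]
Call $z$ and $\gamma z$ \emph{neighbors} when $\gamma\in EE^{-1}\setminus\{e\}$. Here $z$ is an element of $G$ or of a system. A coloring is \emph{$E$-proper} if neighbors have different colors. Then $Y(E,I)$ consists of the $E$-proper colorings of $G$. Each element has fewer than $|E|^2$ neighbors, so $Y(E,I)\neq\emptyset$ when $|I|\ge|E|^2$. A continuous $E$-proper coloring $c:X\to I$ of a system gives a continuous equivariant map $\pi:X\to Y(E,I)$, namely $\pi(z)(g)=c(gz)$.

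We recall the \emph{greedy procedure}. Suppose that $X$ has a continuous $E$-proper coloring $c_0:X\to[n]$. (Every free system has one for some $n$, given by a fine enough clopen partition.) If $q\ge|E|^2$, then every continuous $E$-proper coloring of a clopen subset of $X$ by $[q]$ extends to one of $X$. Indeed, in round $j=1,\dots,n$ we give each uncolored point of $c_0^{-1}(j)$ the least color not yet used by its neighbors. Starting from the empty coloring of $X=Y(E,[n])$, with $c_0(y)=y(e)$, we obtain a code $Y(E,[n])\to Y(E)$ with horizon $(EE^{-1})^n$.

Fix finite sets $e\in V_1\subset V_2\subset\cdots$ with union $G$. The system
\[
Z=\prod_{j\ge1}Y(V_j)
\]
is free. The next lemma uses the color reduction of \cite{CV}, in the form given in \cite{GPS}. See \cite{B} for the general connection between such algorithms and equivariant maps.

\begin{lem}\label{short}
Let a subshift $W$ be a factor of $Z$. There are a finite set $E'\ni e$ and a constant $\alpha$ such that, for every sufficiently large finite set $I$, there is a code $Y(E',I)\to W$ with a horizon of cardinality at most $(\log|I|)^\alpha$.
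\end{lem}

\begin{proof}
By continuity and equivariance, the factor map depends only on the coordinates $j\le j_0$, for some $j_0$. Put $E'=V_{j_0}$. The greedy procedure gives codes $Y(E')\to Y(V_j)$ for $j\le j_0$, and hence a code $Y(E')\to W$. This code does not depend on $I$. It therefore suffices to find a code $Y(E',I)\to Y(E')$ with a small horizon.

Let $P=E'E'^{-1}$, $d=|P|-1$ and $q=|I|$. Write the colors as binary words of length $\lceil\log q\rceil$. For $y\in Y(E',I)$ define $y'(g)$ to be the list, indexed by $\gamma\in P\setminus\{e\}$, of the pairs $(i,b)$, where $i$ is the first position at which $y(g)$ and $y(\gamma g)$ differ, and $b$ is the $i$th digit of $y(g)$. If $y'(g)$ and $y'(\gamma g)$ had the same entry $(i,b)$ at the index $\gamma$, then both $y(g)$ and $y(\gamma g)$ would have the digit $b$ at position $i$, contrary to the choice of $i$. So $y'$ is $E'$-proper. It takes values in a set of $(2\lceil\log q\rceil)^d$ colors, and the code $y\mapsto y'$ has horizon $P$.

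After three such steps the number of colors is $O((\log\log\log q)^d)$, which is below $\log\log q$ for large $q$. The greedy procedure then leads into $Y(E')$. The total horizon has at most $|P|^{3+\log\log q}=|P|^3(\log q)^{\log|P|}$ elements.
\end{proof}

The following consequence is not needed later, but it shows how the lemma will be used.

\begin{cor}\label{balanced}
For every finite $K\subset G$ and $\eps>0$ there is a nonempty finite list of tilings of $G$ with $(K,\eps)$-invariant shapes, such that the number of tilings in the list having a tile of shape $S$ centered at $g$ depends on $S$ but not on $g$.
\end{cor}

\begin{proof}
By Theorem \ref{GL}, $Z$ has a factor $W$ whose elements represent tilings with $(K,\eps)$-invariant shapes. Let $\rho:Y(E',[q])\to W$ be the code from Lemma \ref{short}, let $R$ be its horizon, and put $E=E'\cup R$. For large $q$ we have $q\ge|E|^2$, so there is some $y\in Y(E,[q])$. Take the tilings $\rho(\tau\circ y)$, $\tau\in\Sym([q])$. For each $g$, the blocks $\tau\circ(gy)|_E$ run through all injections $E\to[q]$, each $(q-|E|)!$ times. These blocks determine the symbols at $g$.
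\end{proof}

The entropy estimate in the next lemma is modeled on the one in the proof of \cite[Theorem 5.2]{DHZ}.

\begin{lem}\label{small}
Let $E\ni e$ be finite, $q\ge|E|^2$ and $\eta>0$. Then $Z$ has a factor $W\subset Y(E,[q])$ with $\h(W)\le\eta$.
\end{lem}

\begin{proof}
Theorem \ref{free} and the greedy procedure give a point $y_0\in Y(E,[q])$ of entropy zero. Choose a finite $F\ni e$ with $|F|\ge3/\eta$ such that at most $2^{\eta|F|/3}$ blocks with domain $F$ occur in $y_0$. Fix $\delta>0$ with $\delta\log q\le\eta/3$. By Theorem \ref{GL}, $Z$ has a castle $(S_i,B_i)$ such that, for each $i$,
\begin{equation}\label{deep}
EE^{-1}Fs\subset S_i
\end{equation}
holds for at least $(1-\delta)|S_i|$ elements $s\in S_i$.

Whenever $EE^{-1}s\subset S_i$, give the level $sB_i$ the color $y_0(s)$. The neighbors of a point of this level lie in the levels $\gamma sB_i$, $\gamma\in EE^{-1}\setminus\{e\}$, so this partial coloring is $E$-proper. Extend it greedily to $Z$. Let $\pi:Z\to Y(E,[q])$ be the resulting map, and put $W=\pi(Z)$.

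If $z\in sB_i$ and \eqref{deep} holds, then $\pi(z)|_F=(sy_0)|_F$. Such points $z$ have measure at least $1-\delta$ for every invariant measure on $Z$. Every invariant measure $\nu$ on $W$ lifts to $Z$, so it gives mass at least $1-\delta$ to the blocks which occur in $y_0$. Thus
\[
H_\nu(F)\le 1+\eta|F|/3+\delta|F|\log q\le\eta|F|,
\]
and $\h(W)\le\eta$ follows.
\end{proof}

\begin{thm}\label{action}
The group $G\times\Sinf$ has a free system $X$ with common divisors such that
\begin{enumerate}
\item[(a)] the action of $G$ on $X$ has topological entropy zero;
\item[(b)] for every $n$, there is a $G$-invariant clopen set $X_n$ for which $X=\Sym([n])X_n$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose finite sets $E_n\ni e$, consecutive intervals $I_1,I_2,\dots$ partitioning $\N$, of lengths $q_n\ge|E_n|^2$, and codes
\[
\rho_n:Y(E_{n+1},I_{n+1})\to Y(E_n,[q_n])
\]
with horizons $R_n$, such that
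\begin{equation}\label{window}
\text{the image of $\rho_n$ has entropy at most $1/n$,}\qquad R_nR_{n-1}\cdots R_1V_{n+1}\subset E_{n+1}.
\end{equation}
Start with $E_1=V_1$ and $q_1=|E_1|^2$. Suppose that $E_n$, $q_n$ and $R_1,\dots,R_{n-1}$ are known. Lemma \ref{small} gives a factor $W\subset Y(E_n,[q_n])$ of $Z$ with $\h(W)\le1/n$. Let $E'$ and $\alpha$ be provided for $W$ by Lemma \ref{short}. For every large $q_{n+1}$ we get a code $Y(E',I_{n+1})\to W$ with a horizon $R_n$ of size at most $(\log q_{n+1})^\alpha$. Put
\[
E_{n+1}=E'\cup R_nR_{n-1}\cdots R_1V_{n+1}.
\]
In this formula only $R_n$ depends on $q_{n+1}$. Hence $|E_{n+1}|=O((\log q_{n+1})^\alpha)$, and we can fix $q_{n+1}$ so large that $q_{n+1}\ge|E_{n+1}|^2$. Let $\rho_n$ be the restriction of our code to $Y(E_{n+1},I_{n+1})$.

\smallskip
\emph{The space and the action.} The linear orders on $\N$ form a compact zero-dimensional space, on which $\Sinf$ acts by transport: $si$ precedes $sj$ in the order $s{\prec}$ when $i\prec j$. Let $\tau_n^\prec:[q_n]\to I_n$ be the $\prec$-increasing enumeration of $I_n$. Define $X$ as the set of all sequences $(\prec,y_1,y_2,\dots)$, with $y_n\in Y(E_n,I_n)$, such that
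\begin{equation}\label{link}
y_n=\tau_n^\prec\circ\rho_n(y_{n+1})\qquad\text{for all }n.
\end{equation}
An order and any $y_m$ determine unique $y_{m-1},\dots,y_1$ satisfying these equations for $n<m$. By compactness, $X$ is nonempty.

The group $G$ acts on $X$ by shifting all the $y_n$ and leaving the order alone. If $s\in\Sinf$, then $\tau_n^{s\prec}=\tau_n^\prec$ whenever $I_n$ misses the support of $s$. We let $s$ send $(\prec,y_1,y_2,\dots)$ to the unique point of $X$ which has the order $s{\prec}$ and the same $y_n$ for all large $n$. This defines an action by homeomorphisms, and it commutes with $G$.

Suppose that $(g,s)$ fixes a point. Then $s$ is an order-preserving permutation of its finite support, so $s$ is the identity. Hence $y_n(g)=y_n(e)$ for all $n$. Since $e,g\in E_n$ for large $n$, we get $g=e$. Thus the action is free. Property (b) holds with $X_n=\{1\prec2\prec\dots\prec n\}$.

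\smallskip
\emph{Common divisors.} Write $I_{<m}=I_1\cup\dots\cup I_{m-1}$. For an order $\prec_0$ on $I_{<m}$ and an injection $v:E_m\to I_m$ let
\[
D(\prec_0,v)=\{x\in X:\ {\prec}|_{I_{<m}}={\prec_0},\ \ y_m|_{E_m}=v\}.
\]
These sets form a clopen partition $\mathcal P_m$ of $X$. Let $s\in\Sym(I_{<m})$ and $s'\in\Sym(I_m)$. The permutation $ss'$ does not change $y_{m+1}$, and it replaces $\tau_m^\prec$ by $s'\circ\tau_m^\prec$. By \eqref{link},
\[
ss'D(\prec_0,v)=D(s{\prec_0},\,s'\circ v).
\]
So all members of $\mathcal P_m$ are translates of each other.

For $n<m$, the symbol $y_n(g)$ is determined by the order on $I_{<m}$ and the restriction of $y_m$ to $R_{m-1}\cdots R_ng$. By \eqref{window}, the latter set lies in $E_m$ as soon as $g\in V_m$. A clopen set depends on finitely many symbols $y_n(g)$ and on the order of finitely many integers, so it is a union of members of $\mathcal P_m$ for all large $m$. Hence any finite family of clopen sets is divided by a member of some $\mathcal P_m$.

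\smallskip
\emph{Entropy.} The map $x\mapsto({\prec}|_{I_{<m+1}},\rho_m(y_{m+1}))$ is $G$-equivariant. Its image lies in finitely many invariant copies of the image of $\rho_m$, so it has entropy at most $1/m$. This map determines $y_1,\dots,y_m$. Every finite clopen partition of $X$ therefore comes from this factor for all large $m$, which proves (a).
\end{proof}

\section{A congruent sequence of monotilings with entropy zero}

We can now prove the main theorem. The \emph{sections} of a set $T\subset G\times\Sinf$ are the sets $T(s)=\{g:(g,s)\in T\}$. The \emph{trace at $s$} of a tiling of $G\times\Sinf$ is the partition of $G$ into the nonempty sections at $s$ of its tiles.

\begin{thm}\label{main}
Let $G$ be an infinite countable amenable group and $\Gamma=G\times\Sinf$. Fix numbers $\eps_k>0$ and finite sets $K_k\subset\Gamma$, and let $\bar K_k$ be the projection of $K_k$ to $G$. There is a congruent sequence of tilings $\CT_k$ of $\Gamma$ such that
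\begin{enumerate}
\item[(1)] $\CT_k$ has only one shape, and this shape is $(K_k,\eps_k)$-invariant;
\item[(2)] $\h(\CT_k)=0$;
\item[(3)] for every $s\in\Sinf$, the traces of the $\CT_k$ at $s$ form a congruent sequence of tilings of $G$, the $k$th of which has $(\bar K_k,\eps_k)$-invariant shapes and entropy zero.
\end{enumerate}
In particular, $G\times\Sinf$ is congruently monotileable.
\end{thm}

\begin{proof}
We may assume that the sets $K_k$ increase to $\Gamma$ and that $\eps_k\to0$. Let $X$ be the system from Theorem \ref{action}. Starting with $T_0=\{e\}$ and $D_0=X$, we construct exact products
\[
X=T_kD_k,\qquad T_k=T_{k-1}J_{k-1},\qquad D_{k-1}=J_{k-1}D_k,
\]
with $D_k$ clopen, such that $T_k$ is $(K_k,\eps_k)$-invariant and its nonempty sections are $(\bar K_k,\eps_k)$-invariant.

Suppose that $T_{k-1}$ and $D_{k-1}$ are known. Choose $H=\Sym([n])$ and a finite set $U_0\subset G$ containing $e$ such that
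\[
T_{k-1}\subset U:=U_0\times H,\qquad K_k\subset K:=\bar K_k\times H.
\]
Then $K'=U^{-1}KU=L\times H$, where $L=U_0^{-1}\bar K_kU_0$. Fix $\theta\in(0,1)$ with $\theta/(1-\theta)<\eps_k$. Apply Theorem \ref{GL} to the free action of $G$ on the set $X_n$ of Theorem \ref{action}(b). We get a castle $(S_i,B_i)$ of $X_n$ for which the sets $\Delta_i=U_0\partial_LS_i$ satisfy $|\Delta_i|<\theta|S_i|$. The pairs $(S_i\times H,B_i)$ form a castle for the action of $\Gamma$ on $X$. Adapt it to $D_{k-1}$, let $D_k$ divide its bases, and take $J_{k-1}$ and $T_k$ from Lemma \ref{merge}.

The set $T_k$ is a disjoint union of right translates of roundings $P_i=(S_i\times H)^*$. By Lemma \ref{round},
\[
\partial_KP_i\cup\bigl(P_i\sd(S_i\times H)\bigr)\subset\Delta_i\times H.
\]
Hence $P_i(h)$ is empty for $h\notin H$, while for $h\in H$ we have
\[
|P_i(h)|>(1-\theta)|S_i|\qquad\text{and}\qquad \partial_{\bar K_k}P_i(h)\subset\Delta_i.
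\]
It follows that $P_i$ is $(K,\eps_k)$-invariant and that its nonempty sections are $(\bar K_k,\eps_k)$-invariant. Both properties survive right translations in $\Gamma$ and disjoint unions, so $T_k$ has them. This completes the induction.

Fix $x\in X$. Put $C_k=\{\gamma\in\Gamma:\gamma x\in D_k\}$ and $\CT_k=\{T_kc:c\in C_k\}$. The products $\Gamma=T_kC_k$ and $C_k=J_kC_{k+1}$ are exact, and $|T_k|\to\infty$ because $(T_k)$ is a F\o lner sequence of an infinite group. We have (1), and Lemma \ref{zero} gives congruence and (2).

The traces at $s$ are congruent because the $\CT_k$ are. The tiles of the $k$th trace are the nonempty sets $T_k(h)c$ with $(c,h^{-1}s)\in C_k$. Choose a point $t_h$ in each nonempty section $T_k(h)$, and regard $T_k(h)c$ as a tile with shape $T_k(h)t_h^{-1}$ and center $t_hc$. There are finitely many shapes, and they are $(\bar K_k,\eps_k)$-invariant. An element $g\in G$ is the center of a tile coming from the section at $h$ if and only if
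\[
gx\in(t_h,s^{-1}h)D_k.
\]
This is a clopen condition on $gx$. So the symbolic representation of the trace is the image of $x$ under a continuous $G$-equivariant map defined on $X$. By Theorem \ref{action}(a) it has entropy zero.
\end{proof}

\begin{rem}
Theorems \ref{GL} and \ref{free} are needed only for assertion (3). If in the proof of Theorem \ref{action} one takes for $W$ the image of any greedy coloring of $Z$, one still gets a free system with common divisors. Assertions (1) and (2) then follow from Theorem \ref{criterion} and Lemma \ref{oneshape}. The next section does not use those two theorems either.
\end{rem}

\section{Monotilings without an extra factor}

In this section we tile the group itself. By Lemma \ref{oneshape}, each infinite group shown below to be congruently monotileable satisfies the theorem of \cite{DHZ} with one shape in every tiling.

A group is \emph{highly transitive} if it acts faithfully on a countably infinite set $\Omega$ so that every bijection between finite subsets of $\Omega$ is induced by an element of the group.

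\begin{thm}\label{classes}
The following countable groups are congruently monotileable:
\begin{enumerate}
\item[(a)] every highly transitive amenable group;
\item[(b)] every restricted wreath product $A\wr G$, where $A$ is nontrivial, amenable and residually finite, and $G$ is infinite and amenable.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases we apply Theorem \ref{criterion}.

(a) Let $X$ be the space of linear orders on $\Omega$. Let $\mu$ be the invariant measure under which all orders of any given finite set are equally likely. Finitely many clopen sets depend only on the order of some finite $\Omega_0\subset\Omega$. By high transitivity, the $|\Omega_0|!$ cylinders over $\Omega_0$ are translates of each other, so any one of them is a common divisor.

Let $g\ne e$ move a point $\omega$. In an order fixed by $g$, the sequence $\omega,g\omega,g^2\omega,\dots$ is strictly monotone. If the sequence is periodic, this is impossible. Otherwise its first $n$ terms are monotone with probability $2/n!$. Thus $\mu$ is essentially free.

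(b) Embed $A$ densely in a metrizable profinite group $\bar A$. Let $X=\bar A^G$ with Haar measure, and let $(a,g)\in A\wr G$ act by $((a,g)x)(f)=a(f)x(g^{-1}f)$. Finitely many clopen sets are unions of cosets of one open normal subgroup of $X$. The dense subgroup $\bigoplus_GA$ permutes these cosets transitively, so there are common divisors.

A nontrivial element $(a,e)$ has no fixed points. If $g\neq e$, a fixed point of $(a,g)$ satisfies $x(f)=a(f)x(g^{-1}f)$ for all $f$. Along infinitely many disjoint pairs $\{f,g^{-1}f\}$ these are independent events of probability at most $1/2$. So the measure is essentially free.
\end{proof}

\begin{cor}
There exist infinite finitely generated simple groups which are congruently monotileable.
\end{cor}

\begin{proof}
Let $G$ be the commutator subgroup of the topological full group of an infinite minimal $\Z$-subshift. It is infinite, simple and finitely generated \cite{Mt}, and amenable \cite{JM}. It acts faithfully on any orbit $\Omega$ of the subshift, since orbits are dense. Given three points of a finite set $\Omega_0\subset\Omega$, we can cyclically permute small clopen neighborhoods of them by powers of the shift, fixing the rest of $\Omega_0$. This homeomorphism is a commutator of two involutions of the full group. So $G$ induces all even permutations of every finite subset of $\Omega$, and hence is highly transitive.
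\end{proof}

If congruence is not required, we only need a common divisor for the bases of one castle at a time. A group is \emph{micro-supported} if it acts faithfully by homeomorphisms on a nonempty Hausdorff space so that, for every nonempty open set $O$, some nontrivial element is the identity outside $O$.

\begin{thm}\label{micro}
Every countable micro-supported amenable group $G$ is monotileable.
\end{thm}

\begin{proof}
Fix a finite $K\ni e$ and $\eps>0$. Choose $F$ with $\sum_{k\in K}|kF\sd F|<\eps|F|/2$. Put
\[
W=F^{-1}K,\qquad R=F^{-1}F,\qquad P=WW^{-1}\cup RR^{-1},
\]
and choose $m$ with $|K||W|^22^{-m}<\eps/2$.

The space on which $G$ acts has no isolated points, so its nonempty open sets are infinite. Call a point \emph{regular} if each $\gamma\in P$ either moves it or is the identity near it. The other points form the union of the boundaries of finitely many closed sets, so the regular points form a dense open set. For each $\gamma\in P\setminus\{e\}$ choose $m$ regular points moved by $\gamma$. Choosing one point at a time, we can make the resulting list $z_1,\dots,z_l$ satisfy $z_j\notin Pz_i$ for $i\ne j$. Take open neighborhoods $O_i\ni z_i$ so small that, for all $\gamma\in P$ and all $i,j$,
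\begin{equation}\label{dich}
\text{either $\gamma O_i\cap O_j=\emptyset$, or $i=j$ and $\gamma\in N_i$,}
\end{equation}
where $N_i$ is the subgroup fixing $O_i$ pointwise.

Let $a_i\ne e$ be the identity outside $O_i$. Then $a_i$ and $N_i$ generate a direct product $\Lambda_i=\langle a_i\rangle\times N_i$, which preserves $O_i$. For some prime $p_i$ there is a homomorphism $\chi_i:\Lambda_i\to\Z/p_i\Z$ with $\chi_i(a_i)=1$ and $\chi_i(N_i)=0$. Let $X$ be the product of the subshifts
\[
X_i=\{x_i\in(\Z/p_i\Z)^G:\ x_i(\lambda g)=\chi_i(\lambda)+x_i(g)\text{ for all }\lambda\in\Lambda_i,\ g\in G\}.
\]
Choosing independent uniform values at one point of each coset $\Lambda_ig$, for every $i$, defines an invariant measure on $X$. Put $\sigma(x)=(x_i(e))_{i\le l}$.

If $g,g'\in W$ are distinct, then by \eqref{dich} the element $gg'^{-1}$ moves at least $m$ of the sets $O_i$ off themselves. For these $i$ we have $\Lambda_ig\ne\Lambda_ig'$. Hence $\sigma(gx)=\sigma(g'x)$ with probability at most $2^{-m}$. Lemma \ref{castle} gives a castle with $b_K<\eps$ whose bases are unions of fibers of the map
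\[
\psi(x)=(x_i(f))_{i\le l,\,f\in R}.
\]

We claim that these fibers are translates of each other. The values of $\psi$ lie in the finite abelian group of arrays whose $i$th row is constant on each set $R\cap N_if$. For $f,f'\in R$ put $h=f^{-1}a_if$ and $\gamma=f'f^{-1}\in P$. Then
\[
(hx)_j(f')=x_j(\gamma a_i\gamma^{-1}f').
\]
By \eqref{dich}, the element $\gamma a_i\gamma^{-1}$ equals $a_i$ if $j=i$ and $f'\in N_if$, and it belongs to $N_j$ otherwise. So $\psi(hx)-\psi(x)$ is the indicator of $\{i\}\times(R\cap N_if)$, for every $x$. These indicators generate the group of arrays, and the claim follows.

Thus any fiber divides all the bases. Lemma \ref{merge}, with $T=U=\{e\}$ and $D=X$, gives a $(K,\eps)$-invariant set which tiles $G$.
\end{proof}

We end with extensions. A group is \emph{subgroup separable} if each of its finitely generated subgroups is an intersection of subgroups of finite index. For locally finite $N$ the next theorem is proved in \cite{CMR}, by finding one set which is tiled by several conjugates of a given tile. We instead let the fibers of a tile differ, and ask only that they be transversals of the same subgroup.

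\begin{thm}\label{ext}
Let $N$ be a normal subgroup of a countable amenable group $G$. Suppose that all finitely generated subgroups of $N$ are subgroup separable and that $G/N$ is congruently monotileable. Then $G$ is congruently monotileable.
\end{thm}

\begin{proof}
We use the following fact from \cite{We}. In a finitely generated residually finite amenable group, every subgroup of finite index contains a normal subgroup of finite index with an arbitrarily invariant transversal. (It also follows from Lemmas \ref{castle} and \ref{merge}, applied to the profinite completion with a small open normal subgroup as $D'$.)

Fix a F\o lner sequence of $G/N$ in which each term is tiled by the preceding one. Call $T\subset G$ \emph{admissible} if $T=\bigsqcup_{r\in R}\hat rA_r$, where $R$ is a term of this sequence, $\hat r\in G$ is a lift of $r$, and there are a finitely generated $M\le N$ and a subgroup $L\le M$ of finite index such that $M=A_rL$ is exact for every $r$. Any lift of the first term is admissible, with $M$ trivial. It suffices to show that for every admissible $T$, finite $K\subset G$ and $\delta>0$ there is an admissible $T'$ which is a disjoint union of right translates of $T$ and satisfies $|kT'\setminus T'|\le4\delta|T'|$ for $k\in K$.

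Choose a later term $R'=RJ$ (an exact product) with $|\bar kR'\setminus R'|\le\delta|R'|$ for all $k\in K$, where $\bar k=kN$. Lift each $j\in J$ to $\hat j\in G$, and lift $u=rj$ to $\hat u=\hat r\hat j$. Put
\[
P=N\cap\{\hat v^{-1}k\hat u:u,v\in R',\ k\in K\},
\]
\[
M_j=\hat j^{-1}M\hat j,\qquad L_j=\hat j^{-1}L\hat j,\qquad A_{r,j}=\hat j^{-1}A_r\hat j.
\]
Let $M'\le N$ be generated by $P$ and the groups $M_j$. It is finitely generated, hence subgroup separable. Each $L_j$ is finitely generated and has finite index in $M_j$. Separating it from representatives of its other cosets in $M_j$, we find a normal subgroup $L'$ of finite index in $M'$ with $L'\cap M_j\subset L_j$ for all $j$. By the fact above we may assume that $L'$ has a transversal $\Phi$ in $M'$ which is as invariant as we wish.

Let $Z_j$ be a set of representatives of the right cosets of $M_jL'$ in $M'$, and put $C_j=L_jL'Z_j$. Since $M_j\cap L_jL'=L_j$, the product $M_jL'=A_{r,j}(L_jL')$ is exact, and so is $M'=A_{r,j}C_j$. The set $C_j$ is a union of cosets of $L'$, so $C_j=(\Phi\cap C_j)L'$ is exact too. Therefore
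\[
A'_{rj}=A_{r,j}(\Phi\cap C_j)
\]
is a transversal of $L'$ in $M'$. The set
\[
T'=\bigsqcup_{u\in R'}\hat uA'_u=\bigsqcup_{j\in J}\ \bigsqcup_{c\in\Phi\cap C_j}T\hat jc
\]
is thus admissible and tiled by $T$, and $|T'|=|R'||\Phi|$.

Each $A'_u$ is a rounding of $\Phi$. The bound in Lemma \ref{round} does not depend on the set of centers, so we can choose $\Phi$ such that $|A'_u\sd\Phi|\le\delta|\Phi|$ for all $u$, and $|p\Phi\setminus\Phi|\le\delta|\Phi|$ for all $p\in P$. Let $k\in K$. If $u$ and $v=\bar ku$ both lie in $R'$, then $k\hat u=\hat vp$ with $p\in P$, and
\[
|k\hat uA'_u\setminus T'|=|pA'_u\setminus A'_v|\le3\delta|\Phi|.
\]
There are at most $\delta|R'|$ other elements $u\in R'$. Hence $|kT'\setminus T'|\le4\delta|T'|$.
\end{proof}

\begin{cor}
Every countable virtually solvable group is congruently monotileable.
\end{cor}

\begin{proof}
Finite groups are congruently monotileable, and finitely generated abelian groups are subgroup separable. Apply Theorem \ref{ext} along the derived series of a solvable normal subgroup of finite index.
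\end{proof}

Without the F\o lner condition, congruent sequences of monotiles were constructed in \cite{GJS} for solvable groups with polycyclic commutator subgroup.

\end{document}
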